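\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\Sf}{\mathcal{S}_{\rm fin}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\underline}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title{A short proof of the equivalence of finite and infinite survival
and of sharpness for additive particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In the two-stage contact process, a site is empty or carries a young or an
adult individual, and only adults reproduce. Campailla and Swart recently showed
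that on every countable group, the parameters for which a finite population can
survive and those for which the upper invariant law is nontrivial form two sets
with the same interior. They deduced this from sharpness of the phase transition
for a class of additive particle systems, which they proved using eigenmeasures.
We give a short proof of both results in their full generality. The expected
occupation time up to a finite horizon replaces the harmonic function in their
argument, and sharpness then follows from a convexity estimate and Dynkin's
formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The two-stage contact process, introduced by Krone \cite{Kro99}, describes a
population living on a countable grid, with at most one individual per site.
Adults place offspring on empty sites. A newborn must mature before it can
reproduce, and until then it runs an extra risk of dying. There are two natural
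ways to say that such a population survives. One speaks of \emph{finite
survival} if the descendants of one individual can persist forever, and of
\emph{infinite survival} if the process started from the fully occupied grid
keeps a positive density.

For the ordinary contact process with symmetric rates, the two notions agree by
self-duality. The dual of the two-stage process is a different process, and
Krone asked whether they still agree. Foxall \cite{Fox15} proved that they do
for finite range processes on $\Z^d$, using the block construction of
\cite{BG90}. Campailla and Swart \cite{CS26} then treated summable, shift
invariant rates on an arbitrary countable group, and showed that the two
survival regions have the same interior. They observe that the process and its
dual have the same expected population size, so that it is enough to show that
this expectation decays exponentially throughout the subcritical regime. Most of
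their paper is devoted to this sharpness statement, which they prove for a
general class of additive systems. Following \cite{Swa18}, they construct a
possibly infinite invariant measure of the dual process and turn it into a
harmonic function.

We show that no harmonic function is needed. The expected occupation time up to
time $T$, as a function of the initial state, is subharmonic up to an error that
does not depend on $T$. If the expected population size does not decay
exponentially, then the occupation time diverges as $T\to\infty$, and after
normalisation the error vanishes. This gives a proof of sharpness
(Theorem~\ref{T:gen}) that takes less than a page and rests only on additivity
and Kolmogorov's equations.

\section{Statement of the results}

\subsection{Definition of the model}\label{S:model}

Throughout, $\La$ is a countable group, written multiplicatively, with unit
element $0$. We fix infection rates $\la\colon\La^2\to[0,\infty)$ that vanish on
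the diagonal and satisfy
\begin{equation}
\la(ki,kj)=\la(i,j)\quad(i,j,k\in\La),\qquad
|\la|:=\sum_{j\in\La}\la(0,j)<\infty.
\end{equation}
The reversed rates $\la^\dagger(i,j):=\la(j,i)$ have the same properties. The
remaining parameters form a vector $p=(\ga,\de_1,\de'_1,\de_2)$ in
$D:=(0,\infty)\times[0,\infty)^3$. The \emph{$(\la,p)$-process}
$(X_t)_{t\geq0}$ takes values in $\{0,1,2\}^\La$, where $0,1,2$ stand for empty,
young and adult. It evolves by applying the following maps, for all sites
$i$ and $j\neq i$, at the times of independent Poisson processes.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
map & effect on a configuration $x$ & rate\\ \hline
$m^\ast_{i,j}$ & turns a $0$ at $j$ into a $1$ if $x(i)=2$ & $\la(i,j)$\\
$m^{1\to2}_i$ & turns a $1$ at $i$ into a $2$ & $\ga$\\
$m^{1\to0}_i$ & turns a $1$ at $i$ into a $0$ & $\de_1$\\
$m^{2\to1}_i$ & turns a $2$ at $i$ into a $1$ & $\de'_1$\\
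$m^{\to0}_i$ & sets the value at $i$ to $0$ & $\de_2$
\end{tabular}
\end{center}
Krone's two-stage process is the case $\de'_1=0$. We write $\P^x$ for the law of
the process started in $x$, and $|x|$ for the number of sites with $x(i)\neq0$.
The configuration $\un a$ equals $a$ everywhere, while $e^a_i$ equals $a$ at $i$
and $0$ elsewhere.

We take for granted the two standard facts that are needed to state the problem.
First, the Poisson construction yields a Feller process for the product topology
\cite[Chapter~4]{Swa26}. Second, since the maps are monotone,
$\P^{\un2}[X_t\in\cdot\,]$ converges weakly as $t\to\infty$ to a law
$\overline\nu$, the \emph{upper invariant law} (compare
\cite[Thm~III.2.3]{Lig85}).

\subsection{Finite and infinite survival}

The two kinds of survival are measured by
\begin{equation}
\theta^a(\la,p):=\P^{e^a_0}[X_t\neq\un0\ \forall t\geq0]\quad(a=1,2),\qquad
\vartheta(\la,p):=\overline\nu\big(\{x:x(0)\neq0\}\big).
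\end{equation}
A lone young individual can only mature or die, so
$\theta^1=\ga(\ga+\de_1+\de_2)^{-1}\theta^2$. We may therefore put
\begin{equation}
\begin{aligned}
D_{\rm fin}(\la)&:=\{p\in D:\theta^1(\la,p)>0\}=\{p\in D:\theta^2(\la,p)>0\},\\
D_{\rm inf}(\la)&:=\{p\in D:\vartheta(\la,p)>0\}.
\end{aligned}
\end{equation}
Write $\mathring A$ for the interior of $A$ in $D$. Our first goal is the
following result, which is \cite[Thm~2.1]{CS26}.

\begin{theorem}[Finite and infinite survival]\label{T:fininf}
One has $\mathring D_{\rm fin}(\la)=\mathring D_{\rm inf}(\la)$.
\end{theorem}

\subsection{Sharpness of the phase transition}

The two sets are linked through the expected population size
$\pi_t(\la,p):=\E^{e^2_0}[|X_t|]$. We need two known lemmas, whose short proofs
are included in Section~\ref{S:prelim}.

\begin{lemma}[The exponential growth rate]\label{L:rate}
The limit $r(\la,p):=\lim_{t\to\infty}t^{-1}\log\pi_t(\la,p)$ exists in $\R$.
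\end{lemma}

\begin{lemma}[Duality]\label{L:dual}
Let $\hat p$ be obtained from $p$ by exchanging $\de_1$ and $\de'_1$. Then
\begin{equation}
\pi_t(\la,p)=\pi_t(\la^\dagger,\hat p)\quad(t\geq0)\qquad\text{and}\qquad
\vartheta(\la,p)=\theta^2(\la^\dagger,\hat p).
\end{equation}
\end{lemma}

Let $D_{\rm pos}(\la):=\{p\in D:r(\la,p)\geq0\}$. Our second goal is
\cite[Thm~2.3]{CS26}.

\begin{theorem}[Sharpness of the phase transition]\label{T:sharp}
One has $\mathring D_{\rm fin}(\la)=\mathring D_{\rm pos}(\la)$.
\end{theorem}

This is proved in Section~\ref{S:sharp}. It implies the first theorem exactly as
in \cite{CS26}.

\begin{proof}[Proof of Theorem~\ref{T:fininf}]
By Lemma~\ref{L:dual}, the homeomorphism $p\mapsto\hat p$ of $D$ carries
$D_{\rm inf}(\la)$ onto $D_{\rm fin}(\la^\dagger)$ and $D_{\rm pos}(\la)$ onto
$D_{\rm pos}(\la^\dagger)$. Applying Theorem~\ref{T:sharp} to $\la^\dagger$ and
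then to $\la$, we get
$\mathring D_{\rm inf}(\la)=\mathring D_{\rm pos}(\la)=\mathring D_{\rm fin}(\la)$.
\end{proof}

\subsection{Discussion and outline}

Sharpness was first proved for percolation \cite{Men86,AB87}, and then for the
contact process on $\Z^d$ \cite{BG91} and on transitive graphs \cite{AJ07}, by
means of differential inequalities. Short proofs are due to Duminil-Copin and
Tassion \cite{DT16} and Vanneuville \cite{Van23} for percolation, and to Swart
\cite{Swa18} for the contact process. For the theorems above, and for their
extension to additive systems, the only earlier proof we know is that of
\cite{CS26}.

Our argument owes two ideas to \cite{Swa09,Swa18}. The first is to exponentiate a
monotone function with bounded increments and to pay for the curvature of the
exponential with a small change of the rates \cite{Swa18}. The second is to
normalise a divergent time integral: the eigenmeasures of \cite{Swa09,CS26} are
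subsequential limits of normalised Laplace transforms. What is new is that we
apply the exponential directly to a time integral over a finite horizon, keep
the resulting error term, and take a limit only at the end, in an inequality
between real numbers.

This removes the main parts of the proof in \cite{CS26}.
\begin{itemize}
\item There are no locally finite measures, vague limits, eigenmeasures or
eigenfunctions (Subsections 4.1--4.4 there). The proof of sharpness does not use
duality at all.
\item The cases $r=0$ and $r>0$ are handled together. We neither use nor reprove
the separate survival criterion for $r>0$ (Subsection~4.5 there), which rests on
a covariance formula and a second moment estimate.
\item Only first moments occur, so the semigroup calculus for functions of
polynomial growth (Subsection~3.3 and the appendix there) is not needed.
\end{itemize}
We also replace the Taylor estimate of \cite{Swa18,CS26} by a chord inequality,
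which leaves no constants to tune. For the contact process with critical recovery
rate $\de_{\rm c}$, Theorem~\ref{T:gen} bounds the survival probability at
recovery rate $(1-\eps)\de_{\rm c}$ from below by $\eps$, where
\cite{Swa18} has $\eps-\frac12\eps^2+O(\eps^3)$. This is the form that the
mean-field bound takes for percolation in \cite{DT16,Van23}. Like \cite{CS26}, we
make no claim about the boundaries of the survival regions.

Section~\ref{S:prelim} collects standard facts about additive systems, with
proofs. Section~\ref{S:sharp} contains the new argument.

\section{Preliminaries}\label{S:prelim}

\subsection{Additive particle systems}

Let $L$ be a finite lattice with least element $0$ and greatest element
$\top\neq0$. We use the notation $|x|$, $\un a$, $e^a_i$ also on $L^\La$, ordered
pointwise, and abbreviate $e_i:=e^\top_i$. Let $\Sf$ be the countable set of
configurations with $|x|<\infty$, let $d(x,y)$ be the number of sites where $x$
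and $y$ differ, and define shifts by $(\tau_jx)(i):=x(j^{-1}i)$. A map
$m\colon\Sf\to\Sf$ is \emph{additive} if $m(\un0)=\un0$ and
$m(x\vee y)=m(x)\vee m(y)$ for all $x,y$.

Let $\Gi$ be a countable set of additive maps other than the identity, with
rates $r_m\geq0$, and consider the generator
\begin{equation}
Gf(x):=\sum_{m\in\Gi}r_m\big\{f(m(x))-f(x)\big\}\qquad(x\in\Sf).
\end{equation}
We assume that there are constants $1\leq K,R<\infty$ such that
\begin{equation}\label{ass}
\begin{array}{rll}
{\rm(i)}&\sum_{m\in\Gi}r_m1_{\{m(x)\neq x\}}\leq K|x|&(x\in\Sf),\\[4pt]
{\rm(ii)}&d(m(x),x)\leq R&(m\in\Gi,\ x\in\Sf),\\[4pt]
{\rm(iii)}&\tau_j\circ m\circ\tau_j^{-1}\text{ lies in $\Gi$ and has rate }r_m
&(m\in\Gi,\ j\in\La).
\end{array}
\end{equation}
The maps of the $(\la,p)$-process are additive, since the single-site maps act on
the chain $\{0,1,2\}$ by nondecreasing functions that fix $0$, and
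$m^\ast_{i,j}(x)(j)=x(j)\vee1_{\{x(i)=2\}}$. They satisfy \eqref{ass} with $R=1$
and any $K\geq|\la|+\ga+\de_1+\de'_1+\de_2$.

Our assumptions also cover every system in the general sharpness theorem of
\cite{CS26}. Indeed, call a pair $(i,j)$ \emph{active} for $m$ if
$m(e^a_i)(j)\neq e^a_i(j)$ for some $a\in L$. The hypotheses there include (iii),
that each map has at most $R$ active pairs, and that
$\sum_mr_m\#\{j:(i,j)\text{ is active for }m\}$ is bounded in $i$. If
$m(x)(j)\neq x(j)$, then by additivity $(i,j)$ is active for some $i$ with
$x(i)\neq0$. This yields (i) and (ii).

We use Harris's graphical construction \cite{Har78}. Let $\omega$ be a Poisson
point set on $\Gi\times(0,\infty)$ in which the map $m$ appears at rate $r_m$.
Starting from $x\in\Sf$, wait for the first point of $\omega$ whose map changes
the current state, apply that map, and repeat. By (i), this defines a Markov
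chain $(X^x_t)$ with generator $G$, for which $\un0$ is a trap. After $n$ jumps at
most $|x|+nR$ sites are occupied. The number of jumps is therefore stochastically
dominated by the linear birth process $N_t$ that starts in $0$ and jumps from $n$
to $n+1$ at rate $K(|x|+nR)$. That process does not explode, and
$\E[|x|+RN_t]=|x|e^{KRt}$. Hence our chain does not explode either, and
\begin{equation}\label{mom}
u_t(x):=\E\big[|X^x_t|\big]\leq|x|e^{KRt}\qquad(t\geq0,\ x\in\Sf).
\end{equation}

Almost surely, $X^x$ is the only right-continuous step function starting in $x$
that satisfies $X_t=m(X_{t-})$ for all $(m,t)\in\omega$ and jumps at no other
times. Since the maps are additive, $X^x\vee X^y$ is such a function starting in
$x\vee y$. Thus
\begin{equation}\label{add}
X^{x\vee y}_t=X^x_t\vee X^y_t\qquad(t\geq0,\ x,y\in\Sf).
\end{equation}
We write $P_t$ for the transition kernels of the chain, so that $u_t=P_tu_0$
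with $u_0(x)=|x|$.

\begin{lemma}[Kolmogorov's equations]\label{L:Kol}
For all $t\geq0$ and all bounded $f\colon\Sf\to\R$,
\begin{equation}\label{Kol}
{\rm(i)}\ \ G\int_0^tu_s\,\di s=u_t-u_0,\qquad
{\rm(ii)}\ \ P_tf=f+\int_0^tP_sGf\,\di s.
\end{equation}
\end{lemma}

\begin{proof}
View $G$ as a matrix indexed by $\Sf$. The backward and forward equations for
countable Markov chains \cite[Section~2.8]{Nor97} state that, entry by entry,
\[
P_t-P_0=\int_0^tGP_s\,\di s=\int_0^tP_sG\,\di s.
\]
Apply the first expression to $u_0$ and the second to $f$. Fubini's theorem may
be used because, by \eqref{ass} and \eqref{mom},
\begin{align*}
\sum_y|G(x,y)|\,u_s(y)&\leq2K|x|(|x|+R)e^{KRs},\\
\sum_{y,z}P_s(x,y)|G(y,z)|&\leq2K|x|e^{KRs}.\qedhere
\end{align*}
\end{proof}

\subsection{The exponential growth rate}

Put $\pi_t:=u_t(e_0)$. Part (b) of the next lemma contains Lemma~\ref{L:rate}.

\begin{lemma}[The expected population size]\label{L:u}
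{\rm(a)} The function $u_t$ is nondecreasing on $\Sf$, vanishes at $\un0$, and
satisfies $|u_t(x)-u_t(y)|\leq d(x,y)\,\pi_t$.

\noindent{\rm(b)} The limit $r:=\lim_{t\to\infty}t^{-1}\log\pi_t$ exists in $\R$,
and $\pi_t\geq e^{rt}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{add}. If $x$ and $y$ differ precisely on the set
$A$, then $y\leq x\vee\bigvee_{i\in A}e_i$, so \eqref{add} gives
$|X^y_t|\leq|X^x_t|+\sum_{i\in A}|X^{e_i}_t|$. Taking expectations and using
shift invariance proves (a). In particular $u_t(x)\leq|x|\pi_t$, so
$\pi_{s+t}=P_su_t(e_0)\leq\pi_s\pi_t$. The chain leaves $e_0$ at rate at most
$K$, whence $e^{-Kt}\leq\pi_t\leq e^{KRt}$. By Fekete's subadditive lemma, the
limit $r$ exists, is finite, and equals $\inf_{t>0}t^{-1}\log\pi_t$.
\end{proof}

\subsection{Duality}

This subsection concerns only the $(\la,p)$-process. The duality is due to Krone
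\cite{Kro99}, and we verify it map by map as in \cite{Fox15}.

\begin{proof}[Proof of Lemma~\ref{L:dual}]
Let $\psi(x,y)$ be $1$ if $x(i)+y(i)\geq3$ for some $i$, and $0$ otherwise. Let
$m\mapsto\hat m$ exchange $m^\ast_{i,j}$ with $m^\ast_{j,i}$ and $m^{1\to0}_i$
with $m^{2\to1}_i$, and fix the other maps. Then
\begin{equation}\label{mdual}
\psi(m(x),y)=\psi(x,\hat m(y)).
\end{equation}
Indeed, for $m^\ast_{i,j}$ both sides equal
$\psi(x,y)\vee1_{\{x(i)=y(j)=2\}}$. For the other maps only the condition at
site $i$ is affected. On both sides it becomes $x(i),y(i)\geq1$ for
$m^{1\to2}_i$, it becomes $x(i)=2$, $y(i)\geq1$ for $m^{1\to0}_i$, and it fails
for $m^{\to0}_i$. The case of $m^{2\to1}_i$ follows from the symmetry of $\psi$.

Fix $t>0$ and $x\in\Sf$. The points $(\hat m,t-s)$ with $(m,s)\in\omega$ and
$s<t$ drive a $(\la^\dagger,\hat p)$-process $(Y_s)_{0\leq s\leq t}$, which we
start in $e_0$. The pair $(X^x_s,Y_{t-s})$ has finitely many jumps as $s$ runs
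through $[0,t]$. Across each of them it changes from $(v,\hat m(w))$ to
$(m(v),w)$ for some $m,v,w$, which by \eqref{mdual} preserves $\psi$. So
$\psi(X^x_t,e_0)=\psi(x,Y_t)$ almost surely, and therefore
\begin{equation}\label{dual}
\P^x[X_t(0)\neq0]=\E[\psi(x,Y_t)].
\end{equation}
For $x=e_i$, shift invariance turns this into
$\P^{e_0}[X_t(i^{-1})\neq0]=\P[Y_t(i)\neq0]$. Summing over $i$ gives the first
claim. Next let $x$ increase to $\un2$ in \eqref{dual}. The Feller property on
the left and monotone convergence on the right give
$\P^{\un2}[X_t(0)\neq0]=\P[Y_t\neq\un0]$. Letting $t\to\infty$ gives the second
claim.
\end{proof}

\section{Occupation times and sharpness of the phase transition}\label{S:sharp}

We return to a general additive system satisfying \eqref{ass}. As in
\cite{CS26}, we assume that every map moves configurations in one direction
only:
\begin{equation}\label{updo}
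\Gi=\Gi_+\cup\Gi_-,\quad\text{where}\quad
\begin{array}{l}
\Gi_+:=\{m\in\Gi:m(x)\geq x\ \forall x\},\\[2pt]
\Gi_-:=\{m\in\Gi:m(x)\leq x\ \forall x\}.
\end{array}
\end{equation}
The following theorem contains the general sharpness result
\cite[Thm~4.8]{CS26}, which asserts that the probability in \eqref{mf} is positive
when $r=0$.

\begin{theorem}[Sharpness for additive systems]\label{T:gen}
Consider an additive system that satisfies \eqref{ass} and \eqref{updo} and has
exponential growth rate $r\geq0$. Let $0<\eps\leq1$, and let
$(\tilde X_t)_{t\geq0}$ be the system in which the rates of the maps in $\Gi_-$
are multiplied by $1-\eps$. Then
\begin{equation}\label{mf}
\P^{e_0}\big[\tilde X_t\neq\un0\ \forall t\geq0\big]\geq1-(1-\eps)^{1/R}>0.
\end{equation}
\end{theorem}

We begin with the application to the $(\la,p)$-process.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Since $\pi_t\geq\theta^2$ for all $t$, we have $D_{\rm fin}\subset D_{\rm pos}$.
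Conversely, let $p=(\ga,\de_1,\de'_1,\de_2)\in\mathring D_{\rm pos}$. Then
$p':=(\ga,\de_1/q,\de'_1/q,\de_2/q)$ lies in $D_{\rm pos}$ for some $0<q<1$. The
maps $m^\ast_{i,j}$ and $m^{1\to2}_i$ belong to $\Gi_+$, and the others to
$\Gi_-$. Theorem~\ref{T:gen}, applied to the $(\la,p')$-process with $\eps=1-q$,
gives $\theta^2(\la,p)>0$. Thus
$\mathring D_{\rm pos}\subset D_{\rm fin}\subset D_{\rm pos}$, and it remains to
take interiors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
If $\eps=1$, then $\tilde X$ never decreases and there is nothing to prove. So
let $q:=1-\eps\in(0,1)$. Fix $T>0$ and set
\begin{equation}
\chi_T:=\int_0^T\pi_s\,\di s,\qquad
h(x):=\frac1{R\chi_T}\int_0^Tu_s(x)\,\di s\qquad(x\in\Sf).
\end{equation}
Then $h\geq0$, $h(\un0)=0$ and $h(e_0)=1/R$. By \eqref{Kol}~(i), $h$ is nearly
subharmonic:
\begin{equation}\label{Gh}
Gh(x)=\frac{u_T(x)-|x|}{R\chi_T}\geq-\frac{|x|}{\chi_T}.
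\end{equation}

By Lemma~\ref{L:u}~(a) and \eqref{ass}~(ii), the increment
$z_m:=h(m(x))-h(x)$ lies in $[0,1]$ for $m\in\Gi_+$ and in $[-1,0]$ for
$m\in\Gi_-$. On these intervals we have
\begin{equation}\label{chord}
q^z-1\leq-\eps z\quad(0\leq z\leq1),\qquad
q(q^z-1)\leq-\eps z\quad(-1\leq z\leq0),
\end{equation}
because the left-hand sides are convex and equality holds at the endpoints. Let
$\tilde G$ be the generator of $\tilde X$ and put $f:=q^h$, so that $0<f\leq1$
and $f(\un0)=1$. By \eqref{chord} and \eqref{Gh},
\begin{equation}\label{drift}
\begin{aligned}
\tilde Gf(x)
&=f(x)\Big(\sum_{m\in\Gi_+}r_m(q^{z_m}-1)+\sum_{m\in\Gi_-}r_m\,q(q^{z_m}-1)\Big)\\
&\leq-\eps f(x)\,Gh(x)\leq\frac{|x|}{\chi_T}.
\end{aligned}
\end{equation}
All sums converge absolutely by \eqref{ass}~(i).

The system $\tilde X$ satisfies \eqref{ass} with the same constants, so Dynkin's
formula \eqref{Kol}~(ii) and the bound \eqref{mom} apply to it. Together with
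\eqref{drift}, they give for every $t\geq0$
\begin{equation}
\P^{e_0}\big[\tilde X_t=\un0\big]\leq\E^{e_0}\big[f(\tilde X_t)\big]
\leq q^{1/R}+\frac1{\chi_T}\int_0^te^{KRs}\,\di s.
\end{equation}
The left-hand side does not depend on $T$. Since $r\geq0$, Lemma~\ref{L:u}~(b)
shows that $\chi_T\geq T$. Letting $T\to\infty$, we obtain
$\P^{e_0}[\tilde X_t=\un0]\leq q^{1/R}$. As $\un0$ is a trap, letting
$t\to\infty$ proves \eqref{mf}.
\end{proof}

\end{document}
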